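\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Interpolation of strictly singular operators]{Interpolation of strictly singular operators: the full range of exponents and Bernstein numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $1\le p_0,p_1,q_0,q_1\le\infty$ and $0<\theta<1$ for which strict singularity of operators between $L_p$ spaces is preserved by interpolation, over arbitrary $\sigma$-finite measure spaces. The same problem is solved for super strict singularity, where the answer is different. We also prove an interpolation inequality for Bernstein numbers, with exponents that are optimal in terms of cotype. It implies that complex interpolation preserves super strict singularity for arbitrary Banach couples, provided the domain space at the singular endpoint has non-trivial type.
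\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of M. A. Krasnoselskii \cite{Kr}, an operator which is compact from $L_{p_0}$ to $L_{q_0}$ and bounded from $L_{p_1}$ to $L_{q_1}$ is compact from $L_{p_\theta}$ to $L_{q_\theta}$, where $0<\theta<1$ and
$$
\frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad \frac1{q_\theta}=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}.
$$
F. L. Hern\'andez, E. M. Semenov and P. Tradacete \cite[Theorem 21]{HST17}, continuing \cite{HST10}, proved the same for strictly singular operators, when the measure space is $[0,1]$ and all four exponents are finite. Here we find the exact range of validity of their theorem on $\sigma$-finite measure spaces, and we obtain a quantitative counterpart of it.

Recall that $T:X\to Y$ is \emph{strictly singular} if it is bounded below on no infinite dimensional subspace. It is \emph{super strictly singular} if its Bernstein numbers
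$$
b_n(T)=\sup_{\dim E=n}\ \inf_{x\in E,\ \|x\|=1}\|Tx\|
$$
tend to zero. Strict singularity can be interpolated when the domain space is kept fixed, but not in general \cite{Beu,Hei}. The inclusion $L_\infty\hookrightarrow L_q$ is used in \cite{HST17,HST20} to show that some restriction on the exponents is needed.

In Theorem \ref{t:main} we show that strict singularity passes from $(p_0,q_0)$ to $(p_\theta,q_\theta)$ for all exponents in $[1,\infty]$, with exactly the following exceptions:
\begin{enumerate}
\item[(E1)] $p_1<p_0=\infty$, both $q_0$ and $q_1$ are finite, and either $p_1>1$ or $q_1=1$;
\item[(E2)] $p_1<p_0=\infty$ and $q_0=q_1=\infty$;
\item[(E3)] $p_\theta<2\le p_0<\infty$ and $q_0=q_1=\infty$.
\end{enumerate}
For super strict singularity the exceptions are exactly (E1) and (E2). Each exception has a counterexample on $[0,1]$.

The proof in \cite{HST17} rests on the inclusions between the spaces $L_p[0,1]$ and on the structure of subspaces of the target. The first tool is lost for infinite measures, and the second for the target $L_\infty$, which contains every separable space. We use instead an extrapolation result for operators from $L_p$ into an \emph{arbitrary} Banach space (Theorem \ref{t:extrapol}): strict singularity need only be tested on spans of disjoint sequences and on the spaces $L_r(A)$, with $A$ of finite measure, for a single finite $r>p$. If $p<2$ one must take $r<2$, and this accounts for (E3). The closest earlier results are those of J. Flores, F. L. Hern\'andez, N. J. Kalton and P. Tradacete \cite{FHKT}, where either the operator is AM-compact or the target is a lattice subject to further conditions.

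For finite exponents, the interpolation of super strict singularity is deduced in \cite[Section 5]{HST17} by means of ultrapowers. This gives no rate, and the interpolation of Bernstein numbers is proposed there as a problem. These numbers lack the usual additivity and multiplicativity of $s$-numbers \cite{Pie}; for the Fourier transform from $L_p$ to $L_{p'}$ they were estimated by P. Lef\`evre and L. Rodr\'iguez-Piazza \cite{LR}. Theorem \ref{t:bernstein} is a general inequality for complex spaces. When $1\le p_0,p_1\le2$, and for all $q_0,q_1$, it reads
$$
b_{3n}(T_\theta)\le C\Big(\prod_{m=1}^n b_m(T_0)^{1-\theta}\,b_m(T_1)^{\theta}\Big)^{1/n},
$$
where $T_\theta$ stands for $T:L_{p_\theta}\to L_{q_\theta}$. For larger exponents a correction depending on the cotype appears, and it is unavoidable. The theorem allows arbitrary target couples, and also any domain couple of spaces with non-trivial type. As a consequence, super strict singularity of $T:X_0\to Y_0$ survives complex interpolation whenever $X_0$ has non-trivial type, with no hypothesis on the other three spaces (Corollary \ref{c:sss}).

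The paper is arranged in the following way. Section \ref{s:prelim} states the known results that we use. Section \ref{s:extrapol} contains the extrapolation theorem and Section \ref{s:bernstein} the inequality for Bernstein numbers. They are combined in Section \ref{s:interpol} to settle the full range of exponents. In Section \ref{s:sharp} we discuss the optimality of the quantitative results.

\section{Preliminaries}\label{s:prelim}

Measures are $\sigma$-finite and scalars are complex (for real scalars see Remark \ref{r:real}). An operator $T:(X_0,X_1)\to(Y_0,Y_1)$ between Banach couples is a linear map $X_0+X_1\to Y_0+Y_1$ whose restrictions $T_j:X_j\to Y_j$ are bounded. We write $X_\theta=[X_0,X_1]_\theta$ for the complex method \cite{BL}, and $T_\theta:X_\theta\to Y_\theta$. The values of the constants $c,C>0$ may change from line to line.

Strictly singular operators form an operator ideal, and so do super strictly singular ones \cite{Pl}. If $U:\ell_t\to Y$ is strictly singular, $t<\infty$ and $\varepsilon>0$, then every block sequence has a further block sequence on whose span $U$ has norm at most $\varepsilon$. Every operator $\ell_p\to\ell_q$ with $q<p<\infty$ is compact (Pitt's theorem), as is every strictly singular operator on $\ell_p$, $p<\infty$. See \cite[Section 2.c]{LT1}.

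An operator on $L_p(\mu)$, $p<\infty$, is \emph{disjointly strictly singular} if it is not bounded below on the span of any disjoint normalized sequence. By perturbation of block sequences, its restriction to the closed span of a disjoint sequence is then strictly singular. A sequence $(x_k)$ is \emph{almost disjoint} if $\|x_k-h_k\|\to0$ for some disjoint $(h_k)$.

Part (1) below combines results of Kadec and Pe\l czy\'nski \cite{KP}, Rosenthal \cite{Ro} and Aldous \cite{Al} (see also \cite{KM}). Parts (2) and (3) are forms of the subsequence splitting lemma (cf. \cite{KP,AK}).

\begin{theorem}\label{t:structure}
Let $1\le p<\infty$.
\begin{enumerate}
\item Every closed infinite dimensional subspace of $L_p(\mu)$ contains an almost disjoint normalized sequence or a copy of $\ell_s$, where $s=2$ if $p\ge2$, and $p<s\le2$ if $p<2$.
\item Every bounded sequence in $L_p(\mu)$ has a subsequence $(g_k+h_k)$, with $(h_k)$ bounded and disjoint, and with the following property. For each $\varepsilon>0$ there are $M>0$ and a set $A$ of finite measure such that $g_k=g_k'+g_k''$, $|g_k'|\le M\chi_A$ and $\|g_k''\|_p\le\varepsilon$ for all $k$.
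\item A bounded sequence in $L_p(\mu)$ which tends to zero locally in measure has an almost disjoint subsequence.
\end{enumerate}
\end{theorem}

We use G. Pisier's version of Nikishin's factorization theorem \cite{Pi86}.

\begin{theorem}\label{t:pisier}
Let $1\le p<s\le2$ and let $E\subset L_p(\mu)$ have type $s$. There are $C>0$ and $w\ge0$ with $\int w\,d\mu=1$ such that
$$
\|f\chi_B\|_p\le C\|f\|_p\Big(\int_Bw\,d\mu\Big)^{\frac1p-\frac1s}
$$
for all $f\in E$ and all measurable sets $B$.
\end{theorem}

The next result is \cite[Theorem 5]{HST17}. It is stated there on $[0,1]$, but only separable sublattices are involved.

\begin{theorem}\label{t:compact}
If $1\le q\le2\le p<\infty$, every strictly singular operator $L_p(\mu)\to L_q(\nu)$ is compact.
\end{theorem}

\begin{lemma}\label{l:hump}
Let $1<t<\infty$ and $\delta>0$, and let $(x_k^j)_k$, $0\le j\le J$, be weakly null sequences in $L_t(\mu)$. After passing to a subsequence of the indices $k$, we have
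$$
\Big\|\sum_ky_k\Big\|_t\le C_t\Big\|\Big(\sum_k|y_k|^2\Big)^{1/2}\Big\|_t+\delta\max_{k,j}|c_{kj}|
$$
for all finite families $y_k=\sum_jc_{kj}x_k^j$. Here $C_t$ depends only on $t$.
\end{lemma}

\begin{proof}
The sequences lie in a separable sublattice, so we may work in $L_t[0,1]$. Along a subsequence, and up to errors with arbitrarily small sum, the vectors $x_k^0,\dots,x_k^J$ belong to the $k$-th of a sequence of successive blocks of the Haar basis. Now apply the unconditionality of this basis and Khintchine's inequality.
\end{proof}

Let $|\cdot|$ be the norm of $\ell_2^n=\mathbb C^n$, and $g$ a standard Gaussian vector in it. For $u:\ell_2^n\to X$ put
$$
\ell(u)=\big(\mathbb E\|ug\|^2\big)^{1/2},\qquad W(u)=\Big(\frac{\vol\{x:|x|\le1\}}{\vol\{x:\|ux\|\le1\}}\Big)^{\frac1{2n}},
$$
with $W(u)=0$ if $u$ is not injective. Note that $W$ is continuous at injective operators, and that $W(uR)=|\det R|^{1/n}W(u)$ for $R:\ell_2^n\to\ell_2^n$.

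\begin{theorem}\label{t:local}
The following hold with an absolute constant $C$.
\begin{enumerate}
\item Given $u:\ell_2^n\to X$ and $1\le k\le n$, there is a $k$-dimensional subspace $H$ with $\|u|_H\|\le Cn^{-1/2}\big(\ell(u)+\sqrt k\,\|u\|\big)$.
\item For every $n$-dimensional normed space $E$ there is an isomorphism $v:E\to\ell_2^n$ such that $W(v^{-1})\le C$ and, for each $m\le n$, the norm of $v$ on some subspace of codimension less than $m$ is at most $Cn/m$.
\item If $X$ has non-trivial type or cotype $2$, there is $c(X)>0$ such that every $n$-dimensional $E\subset X$ admits $u:\ell_2^n\to E$ with $\ell(u)\le1$ and $W(u)\ge c(X)n^{-1/2}$.
\end{enumerate}
\end{theorem}

Part (1) is the upper estimate in Milman's proof of Dvoretzky's theorem \cite{MS}. Part (2) is Pisier's regular position \cite[Theorem 7.13 and its corollaries]{Pi89}. As for (3), a space of non-trivial type is $K$-convex, so the $\ell$-position provides $u$ with $\ell(u)=1$ and $\ell((u^{-1})^*)\le C(X)n$; Urysohn's inequality then gives the bound for $W(u)$ (see \cite[Chapters 1--3]{Pi89}). For cotype $2$ one takes $n^{-1/2}$ times the map defining the John ellipsoid of $E$, whose volume ratio is bounded by \cite{BM}.

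Finally, we need B. Berndtsson's complex version of Pr\'ekopa's theorem \cite{Be}.

\begin{theorem}\label{t:berndtsson}
Let $D\subset\mathbb C$ be open, and let $\varphi$ be plurisubharmonic on $D\times\mathbb C^n$ with $\varphi(z,e^{it}x)=\varphi(z,x)$ for all real $t$. Then $z\mapsto-\log\int_{\mathbb C^n}e^{-\varphi(z,x)}dx$ is subharmonic.
\end{theorem}

\section{Extrapolation}\label{s:extrapol}

\begin{theorem}\label{t:extrapol}
Let $1\le p<r<\infty$, and assume that $r<2$ if $p<2$. Let $Y$ be any Banach space. An operator $T:L_p(\mu)\to Y$ is strictly singular if and only if it is disjointly strictly singular and $T:L_r(A)\to Y$ is strictly singular for every set $A$ of finite measure.
\end{theorem}

The difficulty comes from the copies of $\ell_s$ with $p<s<r<2$, which do not embed in $L_r$. We shall approximate their unit vectors by combinations of vectors from finitely many subspaces of $L_r$. The approximation is not linear, but it respects block subspaces.

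For a scalar $x$ let $x^{[\gamma]}=|x|^\gamma\sgn x$; the same notation applies pointwise to functions and sequences. Let $\Phi_{\alpha,\beta}(x)$ be $|x|^\alpha$ for $|x|\le1$ and $|x|^\beta$ for $|x|>1$.

\begin{lemma}\label{l:weak}
Let $\mu(A)<\infty$, and let $(f_k)$ be functions on $A$ with $\mu\{|f_k|>\lambda\}\le K\lambda^{-s}$ for all $\lambda>0$. If $1\le t\le2$, $\alpha>s/2$ and $0<\beta<s/t$, then
$$
\Big\|\Big(\sum_k\Phi_{\alpha,\beta}(a_kf_k)^2\Big)^{1/2}\Big\|_t\le C\qquad\text{whenever }\|a\|_s\le1,
$$
where $C$ depends only on $\mu(A),K,s,t,\alpha,\beta$.
\end{lemma}

\begin{proof}
We have $\sum_k\mu\{|a_kf_k|>\lambda\}\le K\lambda^{-s}$. Integration in $\lambda$ gives
$$
\sum_k\int_{|a_kf_k|\le1}|a_kf_k|^{2\alpha}d\mu\le\frac{2\alpha K}{2\alpha-s},\qquad
\sum_k\int_{|a_kf_k|>1}|a_kf_k|^{\beta t}d\mu\le\frac{sK}{s-\beta t}.
$$
The first estimate bounds the contribution of the small values in $L_2(A)$, hence in $L_t(A)$. The second bounds that of the large values, because the $\ell_2$ norm is dominated by the $\ell_t$ norm.
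\end{proof}

\begin{proof}[Proof of Theorem \ref{t:extrapol}]
The conditions are clearly necessary. Assume that they hold, and that $T$ is bounded below on a closed infinite dimensional subspace $E$. Then $E$ contains no almost disjoint normalized sequence, so we may suppose that it is isomorphic to $\ell_s$, with $s$ as in Theorem \ref{t:structure}(1).
\medskip

(a) Let $p\ge2$, and let $(f_k)\subset E$ be equivalent to the basis of $\ell_2$. There is $c>0$ such that, for this sequence and all its subsequences,
\begin{equation}\label{eq:low2}
\Big\|T\sum_ka_k(f_{2k}-f_{2k+1})\Big\|\ge c\|a\|_2.
\end{equation}
Given $\varepsilon>0$, write $f_k=g_k'+g_k''+h_k$ as in Theorem \ref{t:structure}(2). We may assume that $(g_k')$ converges weakly in $L_r(A)$ and $(g_k'')$ converges weakly in $L_p$. Put
$$
V_1e_k=g'_{2k}-g'_{2k+1},\qquad V_2e_k=g''_{2k}-g''_{2k+1},\qquad V_3e_k=h_{2k}-h_{2k+1}.
$$
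For $t\ge2$ one has $\|(\sum|a_kx_k|^2)^{1/2}\|_t\le\|a\|_2\sup_k\|x_k\|_t$. So, by Lemma \ref{l:hump} and after passing to a subsequence, $V_1:\ell_2\to L_r(A)$ is bounded and $\|V_2:\ell_2\to L_p\|\le(2C_p+1)\varepsilon$. Also, $V_3:\ell_2\to L_p$ is bounded, with range in the closed span of a disjoint sequence. Hence $TV_1+TV_3$ is strictly singular, which contradicts \eqref{eq:low2} for small $\varepsilon$.
\medskip

(b) Let $p<2$, so that $p<s\le2$. Take $w$ from Theorem \ref{t:pisier} and set $A=\{1/M\le w\le M\}$, a set of finite measure. As $M\to\infty$, $\|f-f\chi_A\|_p\to0$ uniformly on the unit ball of $E$. For large $M$ we can therefore replace $E$ by $\chi_AE$. Theorem \ref{t:pisier}, applied to $B=A\cap\{|f|>\lambda\}$, then gives
\begin{equation}\label{eq:weak}
\mu\{|f|>\lambda\}\le K\lambda^{-s}\|f\|_p^s\qquad(f\in E,\ \lambda>0).
\end{equation}
If $s>r$, the norms of $L_p$ and $L_r(A)$ are equivalent on $E$, contrary to the hypothesis. Thus $p<s\le r<2$. Fix
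$$
p<t<s,\qquad \frac s2<\alpha<\frac sr,\qquad 1<\beta<\frac st,
$$
and write $\Phi=\Phi_{\alpha,\beta}$. Let $(f_k)\subset E$ be normalized and equivalent to the basis of $\ell_s$, and let $\eta>0$.

The map which sends $z$ to the function $x^z/\Phi(x)$ is analytic from the strip $\alpha<\Re z<\beta$ into $C_0(0,\infty)$. A functional vanishing on its values for $z\in(\alpha,s/r)$ must therefore vanish on its value at $z=1$. By the Hahn--Banach theorem, there are $\gamma_1,\dots,\gamma_J\in(\alpha,s/r)$ and scalars $c_1,\dots,c_J$ such that
\begin{equation}\label{eq:muntz}
\Big|x-\sum_{j=1}^Jc_jx^{[\gamma_j]}\Big|\le\eta\,\Phi(x)\qquad(x\in\mathbb C).
\end{equation}

By \eqref{eq:weak}, $(f_k)$ is bounded in $L_t(A)$ and each $(f_k^{[\gamma_j]})_k$ is bounded in $L_r(A)$. We may assume that all these sequences converge weakly. Then the differences
$$
d_k^0=f_{2k}-f_{2k+1},\qquad d_k^j=f_{2k}^{[\gamma_j]}-f_{2k+1}^{[\gamma_j]}\quad(1\le j\le J)
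$$
are weakly null in $L_t(A)$, and also in $L_r(A)$ when $j\ge1$. We apply Lemma \ref{l:hump}, and Lemma \ref{l:weak} with $(r,\gamma_j,\gamma_j)$ in place of $(t,\alpha,\beta)$. They show that, along a subsequence, the operators
$$
V_j:\ell_{s/\gamma_j}\to L_r(A),\qquad V_je_k=d_k^j\qquad(1\le j\le J)
$$
are bounded. By hypothesis, each $TV_j$ is strictly singular.

Since $(xy)^{[\gamma]}=x^{[\gamma]}y^{[\gamma]}$, inequality \eqref{eq:muntz} gives
$$
\Big|a_kd_k^0-\sum_{j=1}^Jc_ja_k^{[\gamma_j]}d_k^j\Big|\le\eta\big(\Phi(a_kf_{2k})+\Phi(a_kf_{2k+1})\big).
$$
Use both lemmas again, now in $L_t(A)$ and with $\delta=\eta/(1+\max|c_j|)$. Along a further subsequence we obtain
\begin{equation}\label{eq:approx}
\Big\|\sum_ka_kd_k^0-\sum_{j=1}^Jc_jV_j\big(a^{[\gamma_j]}\big)\Big\|_p\le C\eta
\end{equation}
for all finitely supported $a$ with $\|a\|_s=1$. The constant $C$ does not depend on $\eta$.

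Let $(u_i)$ be a block sequence in $\ell_s$. As $(\sum b_iu_i)^{[\gamma]}=\sum b_i^{[\gamma]}u_i^{[\gamma]}$, the map $a\mapsto a^{[\gamma]}$ is a bijection between the unit spheres of $\operatorname{span}(u_i)\subset\ell_s$ and $\operatorname{span}(u_i^{[\gamma]})\subset\ell_{s/\gamma}$. Both this map and its inverse preserve block sequences. Since $TV_j$ is strictly singular, $(u_i)$ thus has a block sequence such that every unit vector $a$ in its span satisfies
$$
|c_j|\,\big\|TV_j\big(a^{[\gamma_j]}\big)\big\|\le\eta/J.
$$
Doing this successively for $j=1,\dots,J$, we find a unit vector $a$ for which all $J$ inequalities hold. By \eqref{eq:approx},
$$
\Big\|T\sum_ka_kd_k^0\Big\|\le(1+C\|T\|)\eta.
$$
The left side is bounded below by a positive constant which depends neither on $\eta$ nor on the subsequences chosen. This is a contradiction for small $\eta$.
\end{proof}

The restriction $r<2$ cannot be removed. The following example is modelled on the use of stable variables in the counterexample of \cite{FHKT}. It relies on an elementary lemma, which will be needed again in Section \ref{s:interpol}.

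\begin{lemma}\label{l:sum}
Let $1\le p_0<p<p_1<\infty$. Every disjoint normalized sequence $(x_k)$ in $L_p(\mu)$ has a normalized block sequence which tends to zero in $L_{p_0}(\mu)+L_{p_1}(\mu)$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=\min\{|x|^{p_0},|x|^{p_1}\}$. Summing two geometric series, we get $\sum_{j\ge1}2^j\Psi(2^{-j/p}x)\le C|x|^p$. Hence, given $J$, for each $k$ there is $j\le J$ with $2^j\int\Psi(2^{-j/p}x_k)\,d\mu\le C/J$. One value of $j$ serves for infinitely many $k$. Let $f_J$ be $2^{-j/p}$ times the sum of $2^j$ of these $x_k$, taken beyond the indices used for $f_1,\dots,f_{J-1}$. Then $\|f_J\|_p=1$ and
$$
\|f_J\chi_{\{|f_J|>1\}}\|_{p_0}^{p_0}+\|f_J\chi_{\{|f_J|\le1\}}\|_{p_1}^{p_1}=\int\Psi(f_J)\,d\mu\le C/J,
$$
as required.
\end{proof}

\begin{example}\label{e:stable}
\textit{Given $1<p<2$, there is an operator $T:L_1[0,1]\to L_\infty[0,1]$ which is strictly singular on $L_2$ but not on $L_p$.}

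Fix $s\in(p,2)$ and independent standard symmetric $s$-stable variables $(\xi_k)$. In $L_p$ they are equivalent to the basis of $\ell_s$. Since $\mu\{|\xi_k|>\lambda\}\ge c\lambda^{-s}$ for $\lambda\ge1$, independence gives
$$
\mu\Big\{\sup_k|a_k\xi_k|>1\Big\}\ge\delta:=1-e^{-c}\qquad(\|a\|_s=1).
$$
Let $\varepsilon=\delta/20$. As $(\xi_k)$ is weakly null, we can pass to a subsequence and choose conditional expectations $E_1,E_2,\dots$ onto a subsequence of the dyadic algebras so that $\sum_k\|\xi_k-\Delta_k\xi_k\|_1\le\varepsilon$. Here $\Delta_k=E_k-E_{k-1}$ and $E_0=0$. Define
$$
Df=\sup_k|\Delta_kf|,\qquad \rho(f)=\inf_{g\in L_1}\big(\|f-g\|_1+\|Dg\|_1\big).
$$
Then $\rho$ is a seminorm on $L_1$ with $\rho(f)\le\|f\|_1$. Separable normed spaces embed isometrically in $L_\infty$, so there is $T:L_1\to L_\infty$ with $\|Tf\|_\infty=\rho(f)$.

By Doob's inequality, $\mu\{Dh>\lambda\}\le2\|h\|_1/\lambda$, and it follows that $\mu\{Dh>1/2\}\le8\rho(h)$. For finitely supported $a$ with $\|a\|_s=1$, the function $h=\sum a_k\Delta_k\xi_k$ satisfies $\mu\{Dh>1/2\}\ge\delta-2\varepsilon$. Therefore
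$$
\rho\Big(\sum_ka_k\xi_k\Big)\ge\frac{\delta-2\varepsilon}8-\varepsilon=\frac\delta{16},
$$
and $T$ is not strictly singular on $L_p$.

The map $Jf=(\Delta_kf)_k$ is an isometry of $L_2$ into $L_2([0,1]\times\mathbb N)$, and $\rho(f)\le\|Df\|_1\le\|Jf\|_{L_1+L_4}$. If $T$ were not strictly singular on $L_2$, a gliding hump argument would make it bounded below on the span of a normalized sequence $(x_i)$ with $(Jx_i)$ disjoint. Lemma \ref{l:sum} excludes this.
\end{example}

Note that this operator is disjointly strictly singular on $L_p$, since it is bounded on $L_1$.

\section{Bernstein numbers}\label{s:bernstein}

Call a Banach couple $(X_0,X_1)$ \emph{admissible} if both spaces have non-trivial type, or if $X_j=L_{p_j}(\mu)$ with $1\le p_0,p_1<\infty$. In either case both spaces have finite cotype. For $2\le r<\infty$ let
$$
b_m^{(r)}(T)=\min_{1\le k\le m}\ \max\big\{1,k^{\frac12}m^{-\frac1r}\big\}\,b_k(T).
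$$
Thus $b_m^{(2)}(T)=b_m(T)$, and in general
\begin{equation}\label{eq:br}
b_m^{(r)}(T)\le\min\big\{\sqrt2\,b_{\lceil m^{2/r}\rceil}(T),\ m^{\frac12-\frac1r}b_m(T)\big\}.
\end{equation}

\begin{theorem}\label{t:bernstein}
Let $(X_0,X_1)$ be admissible, let $X_j$ have cotype $r_j\in[2,\infty)$, and let $0<\theta<1$. There is $C>0$ such that, for every Banach couple $(Y_0,Y_1)$, every $T:(X_0,X_1)\to(Y_0,Y_1)$ and every $n\in\mathbb N$,
$$
b_{3n}(T_\theta)\le C\Big(\prod_{m=1}^nb_m^{(r_0)}(T_0)^{1-\theta}\,b_m^{(r_1)}(T_1)^\theta\Big)^{1/n}.
$$
\end{theorem}

For $T:X\to Y$ we introduce the numbers
$$
w_n(T)=\sup\{W(Tu):\ u:\ell_2^n\to X,\ \ell(u)\le1\}.
$$
The proof consists in showing that they can be interpolated, and in comparing them with the Bernstein numbers. The idea of applying Theorem \ref{t:berndtsson} to the unit balls of interpolation spaces is due to D. Cordero-Erausquin \cite{CE}.

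\begin{lemma}\label{l:convex}
If $(X_0,X_1)$ is admissible, then $w_n(T_\theta)\le Cw_n(T_0)^{1-\theta}w_n(T_1)^\theta$, where $C$ depends only on $(X_0,X_1)$ and $\theta$.
\end{lemma}

\begin{proof}
Let $G_n(X)$ be the space of operators $\ell_2^n\to X$ with the norm $\ell$. There is $C$, independent of $n$, such that
\begin{equation}\label{eq:lift}
\|u\|_{[G_n(X_0),G_n(X_1)]_\theta}<C\qquad\text{whenever }\|u\|_{G_n(X_\theta)}\le1.
\end{equation}
For spaces of non-trivial type, this follows from $[L_2(X_0),L_2(X_1)]_\theta=L_2(X_\theta)$ and from $K$-convexity, that is, the boundedness of the Gaussian projection on $L_2(X_j)$. For Lebesgue spaces it follows from the equivalence $\ell(u)\approx\|(\sum_i|ue_i|^2)^{1/2}\|_p$ and the interpolation of the spaces $L_p(\ell_2^n)$.

Let $u:\ell_2^n\to X_\theta$ satisfy $\ell(u)\le1$, with $Tu$ injective. By \eqref{eq:lift}, \cite[Lemma 4.2.3]{BL} and the continuity of $W$, we may assume that $u=U(\theta)$, where
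$$
U(z)=\sum_{l=1}^L\psi_l(z)u_l,\qquad \|U(j+iy)\|_{G_n(X_j)}\le C\quad(j=0,1,\ y\in\mathbb R).
$$
Here $u_l:\ell_2^n\to X_0\cap X_1$, and the scalar functions $\psi_l$ are bounded and continuous on the strip $0\le\Re z\le1$ and analytic inside.

Let $F\subset Y_0\cap Y_1$ be the finite dimensional space spanned by the ranges of the $Tu_l$, and let $F_j$ be $F$ with the norm of $Y_j$. The function $N(z,y)=\|y\|_{[F_0,F_1]_{\Re z}}$ is continuous up to the boundary of the strip, where it gives the norms of $F_0$ and $F_1$. By duality, in the open strip
$$
N(z,y)=\sup_h|\langle h(z),y\rangle|,
$$
where $h$ runs over the unit ball of Calder\'on's space of analytic functions for $(F_0^*,F_1^*)$. So $N$ is plurisubharmonic. The same is then true, for $\varepsilon>0$, of
$$
\varphi_\varepsilon(z,x)=N(z,TU(z)x)+\varepsilon|x|.
$$

Let $W_\varepsilon(z)$ be the value of $W$ at the identity map from $\ell_2^n$ to $(\mathbb C^n,\varphi_\varepsilon(z,\cdot))$. For any norm on $\mathbb C^n$, the integral $\int e^{-\|x\|}dx$ is $(2n)!$ times the volume of the unit ball. Hence $\log W_\varepsilon$ is subharmonic, by Theorem \ref{t:berndtsson}. It is also bounded and continuous on the closed strip. If $\omega$ denotes the harmonic measure at $\theta$, we get
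$$
\log W(T_\theta u)\le\log W_\varepsilon(\theta)\le\int\log W_\varepsilon\,d\omega,
$$
where the first inequality holds because $\|y\|_{Y_\theta}\le N(\theta,y)$. As $\varepsilon\downarrow0$, $W_\varepsilon(j+iy)$ decreases to $W(T_jU(j+iy))\le Cw_n(T_j)$. The two boundary lines have $\omega$-measures $1-\theta$ and $\theta$, and monotone convergence finishes the proof.
\end{proof}

\begin{lemma}\label{l:upper}
If $X$ has cotype $r\in[2,\infty)$, then every operator $T:X\to Y$ satisfies
$$
w_{3n}(T)\le\frac C{\sqrt n}\Big(\prod_{m=1}^nb_m^{(r)}(T)\Big)^{1/n},
$$
where $C$ depends only on the cotype constant.
\end{lemma}

\begin{proof}
Let $u:\ell_2^{3n}\to X$ satisfy $\ell(u)\le1$, with $Tu$ injective. Apply Theorem \ref{t:local}(2) to the range of $Tu$, and let $\sigma_1\ge\dots\ge\sigma_{3n}$ be the singular values of $R=vTu$. Then
\begin{equation}\label{eq:det}
W(Tu)=W(v^{-1})|\det R|^{\frac1{3n}}\le C\Big(\prod_{m=1}^n\sigma_{3m-2}\Big)^{1/n}.
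\end{equation}

Fix $m\le n$. Choose orthonormal vectors $x_1,\dots,x_m$ so that $x_i$ maximizes $\|ux\|$ on the unit sphere of $\{x_1,\dots,x_{i-1}\}^\perp$. The cotype inequality gives $m^{1/r}\|ux_m\|\le C\ell(u)$. So $u$ has norm at most $Cm^{-1/r}$ on a subspace of codimension $m-1$. Moreover, $|Rx|\le C\frac nm\|Tux\|$ on a subspace of codimension less than $m$, and $|Rx|\ge\sigma_{3m-2}|x|$ on a subspace of dimension $3m-2$. The intersection of these three subspaces contains an $m$-dimensional subspace $G$.

Given $k\le m$, Theorem \ref{t:local}(1), applied to $u|_G$, provides a $k$-dimensional $H\subset G$ with
$$
\|u|_H\|\le Cm^{-\frac12}\max\big\{1,k^{\frac12}m^{-\frac1r}\big\}.
$$
Some unit vector $x\in H$ satisfies $\|Tux\|\le b_k(T)\|ux\|$. Minimizing over $k$, we obtain $\sigma_{3m-2}\le Cnm^{-3/2}b_m^{(r)}(T)$. It remains to insert this in \eqref{eq:det} and use $n!\ge(n/e)^n$.
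\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bernstein}]
The space $X_\theta$ has non-trivial type or is $L_1(\mu)$, so Theorem \ref{t:local}(3) applies to it. Suppose that $\|Tx\|\ge b\|x\|$ on a $3n$-dimensional subspace $E\subset X_\theta$, and take $u:\ell_2^{3n}\to E$ as in that theorem. Then
$$
w_{3n}(T_\theta)\ge W(Tu)\ge bW(u)\ge cb\,n^{-1/2}.
$$
Thus $b_{3n}(T_\theta)\le C\sqrt n\,w_{3n}(T_\theta)$, and Lemmas \ref{l:convex} and \ref{l:upper} give the result.
\end{proof}

For $a\ge0$ and $r\ge2$ put
$$
\kappa(a,r)=\max\Big\{\frac{2a}r,\ a-\frac12+\frac1r\Big\},
$$
so that $\kappa(a,2)=a$. Theorem \ref{t:bernstein} and \eqref{eq:br} immediately yield the following.

\begin{corollary}\label{c:power}
In the setting of Theorem \ref{t:bernstein}, suppose that $b_n(T_j)\le M_jn^{-a_j}$ for all $n$ and $j=0,1$, where $a_j\ge0$. Then
$$
b_n(T_\theta)\le CM_0^{1-\theta}M_1^\theta\,n^{-(1-\theta)\kappa(a_0,r_0)-\theta\kappa(a_1,r_1)},
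$$
with $C$ independent of $T$, $n$, $M_0$, $M_1$ and $(Y_0,Y_1)$.
\end{corollary}

\begin{corollary}\label{c:sss}
Let $T:(X_0,X_1)\to(Y_0,Y_1)$ be an operator between Banach couples. Suppose that $X_0$ has non-trivial type, or that $X_j=L_{p_j}(\mu)$ with $1\le p_0<\infty$ and $1\le p_1\le\infty$. If $T_0$ is super strictly singular, then so is $T_\theta$ for every $\theta\in(0,1)$.
\end{corollary}

\begin{proof}
Fix $\tau\in(\theta,1)$. If $X_0$ has type $t_0>1$, then $X_\tau$ has type $t>1$, where $\frac1t=\frac{1-\tau}{t_0}+\tau$. So in both cases $(X_0,X_\tau)$ is admissible. By the reiteration theorem \cite{Cw}, $[X_0,X_\tau]_{\theta/\tau}=X_\theta$ and $[Y_0,Y_\tau]_{\theta/\tau}=Y_\theta$. By \eqref{eq:br}, for every finite $r$ the sequence $b_m^{(r)}(T_0)$ tends to zero, while $b_m^{(r)}(T_\tau)$ is bounded. Now apply Theorem \ref{t:bernstein}.
\end{proof}

\section{Interpolation}\label{s:interpol}

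In this section we consider operators
\begin{equation}\label{eq:T}
T:\big(L_{p_0}(\mu),L_{p_1}(\mu)\big)\to\big(L_{q_0}(\nu),L_{q_1}(\nu)\big),
\end{equation}
and we abbreviate $p=p_\theta$, $q=q_\theta$. Conditions (E1)--(E3) are those of the Introduction.

\begin{theorem}\label{t:main}
Let $1\le p_0,p_1,q_0,q_1\le\infty$ and $0<\theta<1$, and let $T$ be as in \eqref{eq:T}.
\begin{enumerate}
\item If none of {\rm(E1), (E2), (E3)} holds and $T_0$ is strictly singular, then $T_\theta$ is strictly singular.
\item If neither {\rm(E1)} nor {\rm(E2)} holds and $T_0$ is super strictly singular, then $T_\theta$ is super strictly singular.
\end{enumerate}
For every choice of parameters excluded in {\rm(1)} or {\rm(2)}, the corresponding implication fails for some $T$, with $\mu=\nu$ the Lebesgue measure on $[0,1]$.
\end{theorem}

We treat finite and infinite $p_0$ separately.

\begin{proposition}\label{p:finite}
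Suppose that $p_0<\infty$, $p_0\ne p_1$, and {\rm(E3)} does not hold. If $T_0$ is strictly singular, then so is $T_\theta$.
\end{proposition}

\begin{proof}
Replace $(p_1,q_1)$ by $(p_\tau,q_\tau)$ and $\theta$ by $\theta/\tau$, with $\tau>\theta$ close to $\theta$. We may thus assume that $p_1<\infty$, and that $p_1<2$ if $p<2$. We check the two conditions of Theorem \ref{t:extrapol}.
\medskip

(a) \emph{Sets of finite measure.} Let $\mu(A)<\infty$ and $r=\max\{p_0,p_1\}>p$. By H\"older's inequality,
$$
\|Tf\|_q\le C\|Tf\|_{q_0}^{1-\theta}\|f\|_r^\theta\qquad(f\in L_r(A)).
$$
Since $T:L_r(A)\to L_{q_0}$ is strictly singular, so is $T:L_r(A)\to L_q$. This is the required condition if $p\ge2$ or $p_0<2$.

Otherwise $p<2\le p_0=r$, and $q<\infty$ because (E3) fails. Fix $t\in(p,2)$; we show that $T:L_t(A)\to L_q$ is strictly singular. For each $\varepsilon>0$ there is $M$ such that the unit balls satisfy
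\begin{equation}\label{eq:balls}
B_{L_t(A)}\subset MB_{L_r(A)}+\varepsilon B_{L_p(A)}.
\end{equation}
If $q\le2$, then $T:L_r(A)\to L_q$ is compact by Theorem \ref{t:compact}, and $T:L_t(A)\to L_q$ is compact by \eqref{eq:balls}. If $q>2$, the same argument shows that $\chi_BT:L_t(A)\to L_2(B)$ is compact whenever $\nu(B)<\infty$. So $T$ maps weakly null sequences of $L_t(A)$ to sequences tending to zero locally in measure. By Theorem \ref{t:structure}(3), a closed infinite dimensional subspace of $L_t(A)$ on which $T$ is bounded below would contain $\ell_q$. This is impossible, since $L_t$ has cotype $2$.
\medskip

(b) \emph{Disjoint sequences.} Suppose that $T_\theta$ is bounded below on the span of a disjoint normalized sequence $(f_n)$. By Lemma \ref{l:sum} we may assume that $f_n\to0$ in $L_{p_0}+L_{p_1}$. Then $Tf_n\to0$ in $L_{q_0}+L_{q_1}$, which is already a contradiction if $q_0=q_1$.

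If $q_0\neq q_1$, then $1<q<\infty$, and by Theorem \ref{t:structure}(3) we may assume that $(Tf_n)$ is almost disjoint in $L_q$. As it is equivalent to the basis of $\ell_p$, we get $p=q$. Moreover, after discarding finitely many terms, there is a disjoint normalized sequence $(g_n)$ in $L_{q'}$ with $\inf_n|\int Tf_n\cdot g_n\,d\nu|>0$. By a small perturbation we can take all $f_n$ and $g_n$ to be simple functions, still disjoint and normalized. Define
$$
f_n(z)=|f_n|^{p(\frac{1-z}{p_0}+\frac z{p_1})}\sgn f_n,\qquad g_n(z)=|g_n|^{q'(\frac{1-z}{q_0'}+\frac z{q_1'})}\sgn g_n,
$$
and $F_n(z)=\int Tf_n(z)\cdot g_n(z)\,d\nu$. The functions $F_n$ are entire and uniformly bounded on the strip $0\le\Re z\le1$, and $\inf_n|F_n(\theta)|>0$.

When $\Re z=j\in\{0,1\}$, the matrix $\big(\int Tf_n(z)\cdot g_m(z)\,d\nu\big)_{m,n}$ defines an operator $\ell_{p_j}\to\ell_{q_j}$ which factors through $T_j$. Since $p=q$, either $q_1<p_1$ or $q_0\le p_0$. In the first case the operator is compact for $j=1$, by Pitt's theorem. In the second case it is compact for $j=0$: by Pitt's theorem if $q_0<p_0$, and by strict singularity if $q_0=p_0$. In both cases its diagonal tends to zero, so $F_n\to0$ pointwise on one of the boundary lines. With $\omega$ the harmonic measure at $\theta$, Fatou's lemma gives
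$$
\log|F_n(\theta)|\le\int\log|F_n|\,d\omega\longrightarrow-\infty,
$$
a contradiction.
\end{proof}

When $p_0=\infty$ the conclusion is stronger. The second case of the proof may be compared with the result of \cite{LR} on the Fourier transform.

\begin{proposition}\label{p:infinite}
Suppose that $p_1<p_0=\infty$, and that neither {\rm(E1)} nor {\rm(E2)} holds. If $T_0$ is strictly singular, then $T_\theta$ is super strictly singular.
\end{proposition}

\begin{proof}
There are three possibilities:
\begin{enumerate}
\item[(a)] $q_0=\infty$ and $q_1<\infty$;
\item[(b)] $q_0<\infty$ and $q_1=\infty$;
\item[(c)] $q_0<\infty$ and $1=p_1<q_1<\infty$.
\end{enumerate}
In all of them $p$ and $q$ are finite. We begin with an estimate common to (a) and (b).

Let $E\subset L_p$ have dimension $n$, with $\|Tf\|_q\ge b\|f\|_p$ on $E$. By Lewis' lemma \cite{Le}, $E$ has a basis $f_1,\dots,f_n$ with the following property. If $F=(\sum|f_i|^2)^{1/2}$ and $\phi_i=f_i/F$ (zero where $F=0$), then $dP=F^pd\mu$ is a probability measure and $\int\phi_i\overline{\phi_k}\,dP=\delta_{ik}/n$. This property is invariant under unitary changes of the basis. Let $m=\lceil n/2\rceil$. Since $\sum|\phi_i|^2\le1$,
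$$
\|(f_i)_{i\le m}\|_{L_p(\ell_2^m)}\ge\int\sum_{i\le m}|\phi_i|^2dP\ge\frac12.
$$
Hence, by Khintchine's inequality, $\|(Tf_i)_{i\le m}\|_{L_q(\ell_2^m)}\ge cb$, where $c=c(p,q)$.

For $A=\{1/M\le F\le M\}$ set $g_i(z)=\chi_AF^{z/\theta}\phi_i$ and $G(z)=(Tg_i(z))_{i\le m}$. The $g_i$ are entire functions with values in $L_1\cap L_\infty$, bounded on the strip. As $p_1=\theta p$, the tuple $(g_i(j+iy))_{i\le m}$ has norm at most $1$ in $L_{p_j}(\ell_2^m)$. So the numbers
$$
K_j=\sup_{M>1,\ y\in\mathbb R}\|G(j+iy)\|_{L_{q_j}(\ell_2^m)}
$$
satisfy $K_j\le K_G\|T_j\|$, by Krivine's form of Grothendieck's inequality \cite[Theorem 1.f.14]{LT2}. The three lines theorem gives, on letting $M\to\infty$,
\begin{equation}\label{eq:three}
cb\le K_0^{1-\theta}K_1^\theta.
\end{equation}
We shall improve the bound for $K_j$ at the endpoint where $q_j=\infty$, using
\begin{equation}\label{eq:linfty}
\|G(z)\|_{L_\infty(\ell_2^m)}=\sup_{x\in\mathbb C^m,\ |x|=1}\big\|T(\chi_AF^{z/\theta}\phi_x)\big\|_\infty,\qquad\phi_x=\sum_ix_i\phi_i.
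\end{equation}
Note that $|\phi_x|\le1$ and $\|\phi_x\|_{L_2(P)}=n^{-1/2}$ when $|x|=1$.
\medskip

(a) A strictly singular operator on a $C(K)$ space is weakly compact, by a theorem of Pe\l czy\'nski (cf. \cite[Section 5.5]{AK}). By \cite[Theorem 15.2]{DJT}, there is a positive functional $\lambda$ of norm one on $L_\infty(\mu)$ such that, for every $\varepsilon>0$ and a suitable $N_\varepsilon$,
$$
\|Th\|_\infty\le N_\varepsilon\lambda(|h|^2)^{1/2}+\varepsilon\|h\|_\infty\qquad(h\in L_\infty(\mu)).
$$
The positive form $x\mapsto\lambda(|\phi_x|^2)$ on $\mathbb C^n$ has trace at most $1$, so its $m$ smallest eigenvalues are at most $2/n$. Choose the Lewis basis so that the corresponding eigenvectors are the first $m$ coordinate vectors. Then \eqref{eq:linfty} gives $K_0\le N_\varepsilon\sqrt{2/n}+\varepsilon$. By \eqref{eq:three}, $b_n(T_\theta)\to0$.
\medskip

(b) Here \eqref{eq:linfty} gives
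$$
K_1\le\|T_1\|\sup_{|x|=1}\|\phi_x\|_{L_{p_1}(P)}\le\|T_1\|\,n^{-1/\max\{2,p_1\}},
$$
and again $b_n(T_\theta)\to0$ by \eqref{eq:three}.
\medskip

(c) By Kwapie\'n's theorem \cite{Kw}, every operator $L_1\to L_{q_1}$ is $(t,1)$-summing, where $\frac1t=1-|\frac1{q_1}-\frac12|>\frac12$. Every $2n$-dimensional space contains vectors $x_1,\dots,x_n$ with $\|x_k\|\ge\frac12$ and $\|\sum a_kx_k\|\le\|a\|_2$ for all $a$ \cite[Lemma 1.3]{DJT}. Their weak $\ell_1$ norm is at most $\sqrt n$, so $b_{2n}(T_1)\le Cn^{\frac12-\frac1t}$. Thus $T_1$ is super strictly singular, and Corollary \ref{c:sss} applies with the two endpoints exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $p_0=p_1$, both statements follow from the inequality $\|Tf\|_q\le\|Tf\|_{q_0}^{1-\theta}(\|T_1\|\|f\|_p)^\theta$. If $p_0\ne p_1$ and $p_0<\infty$, they are Proposition \ref{p:finite} and Corollary \ref{c:sss}. If $p_1<p_0=\infty$, both follow from Proposition \ref{p:infinite}.

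We turn to the counterexamples on $[0,1]$. Recall that the inclusion $L_\infty\hookrightarrow L_{p_1}$ is super strictly singular for $p_1<\infty$ (cf. \cite[Section 6]{HST17}). Hence, under (E1) or (E2), $T_0$ is super strictly singular for \emph{every} bounded $T:L_{p_1}\to L_{q_0}\cap L_{q_1}$.

Under (E1) with $p_1>1$, let $T$ be the orthogonal projection onto the span of the Rademacher functions, which maps $L_{p_1}$ into every $L_t$ with $t<\infty$. Under (E1) with $p_1=q_1=1$, let $T$ be the identity, so that $T_0$ is the inclusion $L_\infty\hookrightarrow L_{q_0}$. Under (E2), let $T:L_{p_1}\to L_\infty$ be an isometric embedding. In these three cases $T_0$ is super strictly singular, while $T_\theta$ is bounded below on the span of the Rademacher functions. So both implications fail.

Under (E3) we have $1<p<2$ and $L_{p_0}\subset L_2$. For the operator of Example \ref{e:stable}, $T_0$ is strictly singular and $T_\theta$ is not.
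\end{proof}

\begin{remark}\label{r:real}
Theorem \ref{t:main} also holds for real scalars. The complexification of $T$ is $T\oplus T$ as a real operator, so it is strictly singular, or super strictly singular, exactly when $T$ is. The counterexamples work over either field.
\end{remark}

\section{Optimality of the estimates}\label{s:sharp}

Let $L_r^{2N}$ be $\mathbb C^{2N}$ with the $L_r$ norm of the uniform probability. By Kashin's theorem (cf. \cite[Chapter 6]{Pi89}), there are an absolute constant $K$ and $N$-dimensional subspaces $H_N\subset L_2^{2N}$ on which $\|h\|_2\le K\|h\|_1$. On the other hand, every $k$-dimensional subspace contains $x\ne0$ with $\|x\|_\infty\ge\sqrt k\|x\|_2$. So for $r\ge2$ the identity $I:L_r^{2N}\to L_2^{2N}$ satisfies $b_k(I)\le\min\{1,(2N)^{1/r}k^{-1/2}\}$. Since $b_k(I)=0$ for $k>2N$, we get
\begin{equation}\label{eq:id}
\sup_kk^ab_k(I)\le(2N)^{\kappa(a,r)}\qquad(a\ge0).
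\end{equation}

\begin{example}\label{e:Lp}
\textit{Let $X_j=L_{p_j}[0,1]$ with $p_j<\infty$, let $r_j=\max\{2,p_j\}$, and suppose that $p_\theta\le2$. Then the exponent in Corollary \ref{c:power} is optimal for all $a_0,a_1\ge0$, already for $Y_0=Y_1=L_1[0,1]$.}

Let $T$ be the conditional expectation onto $2N$ intervals of equal length. We can take $M_j=(2N)^{\kappa(a_j,r_j)}$: this follows from \eqref{eq:id} if $p_j>2$, and from the norm and rank of $T$ otherwise. The subspace $H_N$ shows that $b_N(T_\theta)\ge1/K$. Now let $N\to\infty$.
\end{example}

In particular, the inequality displayed in the Introduction is false in general when $p_\theta\le2<p_0$.

\begin{example}\label{e:cotype}
\textit{Given $2\le r_0,r_1<\infty$ and $0<\theta<1$, there is a couple of spaces $X_j$ of type $2$ and cotype $r_j$ for which the exponent in Corollary \ref{c:power} is optimal for all $a_0,a_1\ge0$.}

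Let $Q$ be the orthogonal projection of $L_2^{2N}$ onto $H_N$. By the Hahn--Banach theorem, each $h\in H_N$ equals $Qx$ for some $x$ with $\|x\|_\infty\le K\|h\|_2$. On the space
$$
Z_N=\{z=(z_0,z_1)\in\mathbb C^{2N}\times\mathbb C^{2N}:Qz_0=Qz_1\}
$$
consider the norms $\|z\|_{(j)}=\|z_j\|_{r_j}+\varepsilon\|z_{1-j}\|_2$ for $j=0,1$. Let $T:Z_N\to H_N$ be given by $Tz=Qz_0=Qz_1$. By \eqref{eq:id}, we can again take $M_j=(2N)^{\kappa(a_j,r_j)}$.

The interpolation norm satisfies $\|z\|_{(\theta)}\le\|z\|_{(0)}^{1-\theta}\|z\|_{(1)}^\theta$. As $\varepsilon\to0$, it therefore tends to zero uniformly on bounded subsets of $\ker Q\times\{0\}$ and of $\{0\}\times\ker Q$, hence of $\ker T$. For a unit vector $h\in H_N$ and $x$ as above, $(h-x,h-x)\in\ker T$. Thus, for small $\varepsilon$, uniformly in $h$,
$$
\|(h,h)\|_{(\theta)}\le\|(x,x)\|_{(\theta)}+\|(h-x,h-x)\|_{(\theta)}\le K+1.
$$
So $b_N(T_\theta)\ge1/(K+1)$. It remains to let $X_j$ be the $\ell_2$-sum over $N$ of the spaces $(Z_N,\|\cdot\|_{(j)})$, each of which embeds isometrically in $L_{r_j}\oplus_1L_2$.
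\end{example}

\begin{example}
\textit{In Corollary \ref{c:sss}, non-trivial type of $X_0$ cannot be weakened to finite cotype: the conclusion can fail with $X_0=\ell_1$ and $Y_0=Y_1=\ell_2$.}

Take contractions $Q_n:\ell_1^{d_n}\to\ell_2^n$ such that every unit vector has a preimage of norm at most $2$, and linear right inverses $S_n$ of $Q_n$. Let $X_0$ and $X_1$ be the $\ell_1$-sums of the spaces $\mathbb C^{d_n}$ with the norms $\|z\|_1$ and $|Q_nz|+\varepsilon_n\|z\|_1$, respectively. Let $T=\bigoplus_nQ_n$, with values in $\ell_2$. Then $T_0$ is super strictly singular, as in case (c) of Proposition \ref{p:infinite}. If the $\varepsilon_n$ are small enough, the argument of Example \ref{e:cotype} gives $\|S_nh\|_{X_\theta}\le3|h|$. Hence $b_n(T_\theta)\ge1/3$ for all $n$.
\end{example}

Two quantitative questions are not settled here. We do not know the best exponent in Corollary \ref{c:power} for each individual couple $(L_{p_0},L_{p_1})$ with $p_\theta>2$. Nor do we know whether the geometric mean in Theorem \ref{t:bernstein} can be replaced by its last factor.

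\end{document}
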